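# A two-curve proof of the trace conjunction inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Van Schaftingen's trace conjunction inequality by integrating the gradient along a segment and along a circular arc, and applying Minkowski's inequality. The proof covers the full range of parameters and gives a strictly smaller constant. It also gives an estimate in each direction separately.

## 1. The result

Let $N\ge2$, $0<s<1$ and $1\le p<\infty$. Let $H=\mathbb R^{N-1}\times(0,\infty)$, with points $z=(z',z_N)$, and let $S=\{\omega\in H:|\omega|=1\}$, with surface measure $d\omega$. For a weakly differentiable function $u:H\to\mathbb R$ with trace $v$ on $\partial H$, put

$$
E=\Big(\int_H|Du(z)|^p\,z_N^{(1-s)p-1}\,dz\Big)^{1/p},
\qquad
I=\int_{\partial H}\int_H\frac{|v(x)-u(y)|^p}{|x-y|^{N+sp}}\,dy\,dx .
$$

For $\alpha>0$, put

$$
c_{N,\alpha}=\int_S\omega_N^\alpha\,d\omega
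=\frac{\pi^{(N-1)/2}\,\Gamma(\frac{\alpha+1}2)}{\Gamma(\frac{N+\alpha}2)} .
$$

The last equality follows by integrating $z_N^\alpha e^{-|z|^2}$ over $H$ in Cartesian and in polar coordinates.

### Previous results

The main theorem of Van Schaftingen [6, Theorem 2.1] states that if $p>1$ and $E<\infty$, then $u$ has a trace and

$$
I\le c_{N,sp}\Big(\frac Ns\Big)^pE^p. \tag{1}
$$

This unifies Hardy's inequality with the trace inequality of Gagliardo [1] and Uspenskiĭ [5] (see also [4]). I know of two earlier arguments, both in [6].

The first proves a weighted Hardy inequality centred at a boundary point [6, Proposition 2.2]. It constructs a vector field with prescribed divergence, applies the divergence theorem on half-annuli, absorbs one term by Young's inequality, and estimates two boundary terms. It then integrates over the boundary point and invokes the density of functions smooth up to the boundary. This gives the constant in (1) when $sp\le N$. When $sp>N$, it gives the larger factor $p^p$ in place of $(N/s)^p$; see Section 4.1.

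The second [6, Theorem 7.1] assumes the Hardy and Gagliardo–Uspenskiĭ inequalities, and deduces (1) with an unspecified constant.

### What is new

**Theorem.** *Let $N\ge2$, $0<s<1$ and $1\le p<\infty$. Every weakly differentiable $u:H\to\mathbb R$ with $E<\infty$ has a trace $v$, and for every $\omega\in S$,*

$$
F(\omega):=\Big(\int_0^\infty\!\!\int_{\partial H}|u(x+r\omega)-v(x)|^p\,\frac{dx\,dr}{r^{1+sp}}\Big)^{1/p}
\le\frac{2}{1+\omega_N}\cdot\frac Es. \tag{2}
$$

*Consequently,*

$$
I\le \frac{K_{N,p}}{s^p}\,E^p,
\qquad\text{where}\quad
K_{N,p}=\int_S\Big(\frac2{1+\omega_N}\Big)^p d\omega . \tag{3}
$$

*Moreover $K_{N,p}<N^pc_{N,sp}$, so (1) holds for all these parameters.*

The proof of (2) and (3), in Section 2, rests on one linear change of variables, the fundamental theorem of calculus and Minkowski's inequality. It assumes no Hardy inequality or trace theorem. It needs no auxiliary vector field, no absorption and no approximation up to the boundary. Section 3 is a one-variable calculation, independent of $u$, whose only purpose is to check that the new constant is smaller than the old one.

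The tools are classical. Scaling combined with Minkowski's inequality is a standard proof of Hardy's inequality (cf. [2, Chapter IX]), and paths through the interior are standard in trace theory [1, 4]. The sign-change argument in Section 3 is the cut criterion of Karlin and Novikoff [3]. The contribution here is to bound $F(\omega)$ by a weighted length of an arbitrary curve from $\omega$ to $0$, and to find two curves that together give (2).

## 2. Proof of the inequality

**Step 0. The trace.** Choose the representative of $u$ that is locally absolutely continuous on almost every vertical line. For $0<\tau<t$, Hölder's inequality gives

$$
|u(x,t)-u(x,\tau)|\le C_{s,p}\,t^s\Big(\int_0^\infty|Du(x,\lambda)|^p\lambda^{(1-s)p-1}d\lambda\Big)^{1/p}.
$$

So the trace $v(x)=\lim_{t\to0}u(x,t)$ exists almost everywhere, and

$$
\|u(\cdot,t)-v\|_{L^p(\partial H)}\le C_{s,p}\,t^sE .
$$

In particular $v$ is locally integrable. Since translations are continuous in $L^1_{\rm loc}$, it follows that

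$$
u(x+rh)\to v(x)\quad\text{in }L^1_{\rm loc}(dx\,dr)\quad\text{as }h\to0,\ h\in H. \tag{4}
$$

**Step 1. An estimate along any curve.** For functions of $(x,r)\in\partial H\times(0,\infty)$, let $\|\cdot\|$ be the norm of $L^p(r^{-1-sp}\,dx\,dr)$. Thus $F(\omega)=\|u(x+r\omega)-v(x)\|$.

For fixed $h\in H$, the substitution $z=x+rh$ has $r=z_N/h_N$ and $dx\,dr/r=dz/z_N$. Hence

$$
\|r\,Du(x+rh)\|=h_N^{s-1}E. \tag{5}
$$

Let $\gamma:[b,\infty)\to H$ be a $C^1$ curve with $\gamma(b)=\omega$ and $\gamma(t)\to0$ as $t\to\infty$. For each $T>b$ and almost every $(x,r)$,

$$
u(x+r\gamma(T))-u(x+r\omega)=\int_b^T r\,Du(x+r\gamma(t))\cdot\gamma'(t)\,dt .
$$

For smooth $u$ this is the fundamental theorem of calculus, and it passes to $W^{1,1}_{\rm loc}(H)$ by interior mollification. Indeed, for $(x,r)$ in a compact set and $b\le t\le T$, the points $x+r\gamma(t)$ stay in a compact subset of $H$ and the Jacobians $\gamma_N(t)$ stay away from zero. So both sides converge in $L^1_{\rm loc}$.

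Take norms, using Minkowski's integral inequality and (5). Then let $T\to\infty$, using (4) and Fatou's lemma along a sequence that converges almost everywhere. We obtain

$$
F(\omega)\le E\int_b^\infty\gamma_N(t)^{s-1}\,|\gamma'(t)|\,dt. \tag{6}
$$

**Step 2. Two curves.** Write $\omega=(\omega',a)$, so that $0<a\le1$.

For the *segment* $\gamma(t)=\omega/t$, $t\ge1$, the integral in (6) equals $a^{s-1}/s$. Thus

$$
a\,F(\omega)\le a^s\,\frac Es. \tag{7}
$$

For the *arc*

$$
\gamma(t)=\frac{(\omega',t)}{|\omega'|^2+t^2},\qquad t\ge a,
$$

we have $|\gamma'(t)|=(|\omega'|^2+t^2)^{-1}=\gamma_N(t)/t$. Since $|\omega'|^2+t^2\ge\max(1,t^2)$ for $t\ge a$, we also have $\gamma_N(t)\le\min(t,1/t)$. Thus

$$
F(\omega)\le E\Big(\int_a^1t^{s-1}dt+\int_1^\infty t^{-s-1}dt\Big)=(2-a^s)\,\frac Es. \tag{8}
$$

Adding (7) and (8) gives $(1+a)F(\omega)\le2E/s$, which is (2).

Finally, polar coordinates $y=x+r\omega$ give $I=\int_SF(\omega)^p\,d\omega$. This proves (3). ∎

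## 3. The new constant is smaller

Since $s<1$, we have $c_{N,p}<c_{N,sp}$. It therefore remains to show that

$$
\int_S\Big(\frac2{1+\omega_N}\Big)^pd\omega\le\int_S(N\omega_N)^p\,d\omega. \tag{9}
$$

Under normalized surface measure on $S$, the height $\omega_N$ has a density $\rho(a)$ on $(0,1)$ proportional to $(1-a^2)^{(N-3)/2}$. Let $q:[0,1]\to[0,1]$ be the inverse of $a\mapsto\int_0^a\rho$. The mean of any function $\varphi(\omega_N)$ is then $\int_0^1\varphi(q(t))\,dt$. Put $Z(t)=Nq(1-t)$.

It suffices to find a decreasing function $Y\ge2/(1+q)$ on $[0,1]$ such that

1. for some $t_0\in[0,1]$, we have $Z\ge Y$ on $(0,t_0)$ and $Z\le Y$ on $(t_0,1)$;
2. $\int_0^1(Z-Y)\ge0$.

Indeed, convexity of the $p$-th power then gives

$$
\int_0^1(Z^p-Y^p)\ge p\int_0^1Y^{p-1}(Z-Y)\ge p\,Y(t_0)^{p-1}\int_0^1(Z-Y)\ge0,
$$

which implies (9).

*If $N=2$, take $Y=2/(1+q)$.* Here $q(t)=\sin(\pi t/2)$ is concave, so $Z-Y$ is concave. It vanishes at $0$, which gives condition 1. Condition 2 holds because $\int_0^1Z=\int_0^1Y=4/\pi$.

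*If $N\ge3$, take $Y=2-q$*, which is at least $2/(1+q)$ because $0\le q\le1$. Here $\rho$ is nonincreasing, so $q$ and $Z-Y$ are convex. Since $(Z-Y)(1)=-1$, condition 1 holds. Next, as $a/(1+a)\le1/2$,

$$
\big(a(1-a)\rho\big)'=\Big(1-2a-\frac{(N-3)a^2}{1+a}\Big)\rho\ge\Big(1-\frac{N+1}2\,a\Big)\rho .
$$

Integrating over $(0,1)$ gives $(N+1)\int_0^1q\ge2$, which is condition 2.

This completes the proof of the Theorem, and hence of (1). ∎

## 4. Complements

Nothing in this section is used in the proof above.

### 4.1. The range $sp>N$

The vector field $\xi$ of [6] satisfies

$$
|\xi(y)|^2=\frac{y_N^2}{|y|^{2(N+sp)}}\cdot\frac{|y'|^2+(\frac N{sp})^2y_N^2}{|y|^2}.
$$

The bound $|\xi(y)|\le\frac N{sp}\,y_N|y|^{-N-sp}$ used there thus requires $sp\le N$. In general the factor $\frac N{sp}$ must be replaced by $\max(1,\frac N{sp})$.

This restriction cannot be removed from [6, Proposition 2.2], which asserts that

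$$
\int_H\frac{|u(y)-u(0)|^p}{|y|^{N+sp}}\,dy\le\Big(\frac Ns\Big)^p\int_H\frac{y_N^p\,|Du(y)|^p}{|y|^{N+sp}}\,dy .
$$

To see this, take $u(y)=\phi((y-e_1)/\varepsilon)$ with $\phi\in C^1_c(\overline H)$ and let $\varepsilon\to0$. The result is $\int_H|\phi|^p\le(N/s)^p\int_Hy_N^p|D\phi|^p$. Stretching $\phi$ horizontally gives the same inequality on the half-line, where the best constant is $p^p$ [2, Theorem 328]. Hence $p\le N/s$.

Our proof shows that (1) is nevertheless true as stated when $sp>N$.

### 4.2. The two extreme directions

At $\omega=e_N$, estimate (2) is Hardy's inequality with its sharp constant $s^{-p}$.

As $\omega$ tends to a horizontal unit vector $e$, the argument for (4) gives $u(x+r\omega)\to v(x+re)$ in $L^1_{\rm loc}$. Applying Fatou's lemma in (2) and integrating over $e$ gives the Gagliardo–Uspenskiĭ inequality in the form

$$
\int_{\partial H}\int_{\partial H}\frac{|v(x)-v(y)|^p}{|x-y|^{N-1+sp}}\,dy\,dx\le|\mathbb S^{N-2}|\Big(\frac2s\Big)^pE^p .
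$$

### 4.3. The fractional version

The fractional inequality [6, Theorem 3.1], which has a separate proof there, follows from the Theorem by a standard smoothing.

**Corollary.** *Let $0<\sigma<1$ and $\sigma p>1$, and let $u:H\to\mathbb R$ be measurable with*

$$
[u]^p:=\int_H\int_H\frac{|u(y)-u(z)|^p}{|y-z|^{N+\sigma p}}\,dz\,dy<\infty .
$$

*Then $u$ has a trace $v$, and*

$$
\int_{\partial H}\int_H\frac{|v(x)-u(y)|^p}{|x-y|^{N-1+\sigma p}}\,dy\,dx\le C_{N,\sigma,p}\,[u]^p .
$$

*Proof.* By Fubini's theorem, $u$ is locally integrable. Fix $\eta\in C_c^\infty(B_{1/2})$ with $\int\eta=1$, and put

$$
w(y)=\int_H y_N^{-N}\,\eta\Big(\frac{z-y}{y_N}\Big)u(z)\,dz .
$$

The kernel has integral $1$ in $z$, and its $y$-derivative has integral $0$. Hölder's inequality therefore gives

$$
|w(y)-u(y)|^p+y_N^p|Dw(y)|^p\le Cy_N^{-N}\int_{|z-y|<y_N/2}|u(z)-u(y)|^p\,dz .
$$

Dividing by $y_N^{\sigma p}$ and integrating, we get

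$$
\int_H|w-u|^p\,y_N^{-\sigma p}\,dy+\int_H|Dw|^p\,y_N^{(1-\sigma)p}\,dy\le C[u]^p. \tag{10}
$$

Apply the Theorem to $w$ with $s=\sigma-1/p$. It gives a trace $v$ of $w$, and the desired inequality with $w$ in place of $u$ on the left.

By (10) and Step 0,

$$
\frac1\varepsilon\int_0^\varepsilon\|u(\cdot,t)-v\|_{L^p}^p\,dt\le C\varepsilon^{\sigma p-1}[u]^p\to0\qquad(\varepsilon\to0),
$$

so $v$ is also the trace of $u$. By scaling, $\int_{\partial H}|x-y|^{-(N-1+\sigma p)}dx=Cy_N^{-\sigma p}$. The triangle inequality and the first term of (10) therefore allow us to replace $w$ by $u$. ∎
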